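\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tf}{\textsc{f}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gb}{\beta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\go}{\omega}
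\newcommand{\inL}{\mathring{\Lambda}_N}

\begin{document}

\title[Disordered pinning for the two dimensional free field]{Disordered pinning for the two dimensional lattice free field: a short proof that the transition is of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the lattice Gaussian free field on $\bbZ^2$ in contact with a disordered substrate, whose average pinning strength is $h$. Lacoin proved that the quenched and annealed critical points both equal $0$ and that the transition is of infinite order, with a free energy lying between $\exp(-h^{-20})$ and $\exp(-|\log h|^{3/2})$. We give a short proof of this theorem. Both bounds are derived from a single estimate, which compares the probability of one contact with that of a cluster of contacts, uniformly in the surrounding disorder. No multiscale analysis of the field is needed. The proof also improves the two bounds: there is an absolute constant $\kappa>0$ such that, for small $h>0$,
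$$\exp\left(-h^{-1}|\log h|^4\right)\le \tf(\gb,h)\le \exp\left(-h^{-\kappa}\right).$$
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Impurities can move a phase transition, and they can change its nature. The criterion of Harris \cite{Harris} predicts when a small amount of disorder affects the critical behavior, but it does not say what the new behavior is. Pinning models are among the few systems for which these questions can be studied rigorously. They describe a random interface which receives a random reward or penalty at each site where it touches a substrate. We refer to \cite{G} for the case of one dimensional interfaces.

\medskip

In higher dimension the natural model of interface is the lattice Gaussian free field on $\bbZ^d$. The study of its disordered pinning was started by Coquille and Mi{\l}o\'s \cite{CM}, and the following picture has emerged since.
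\begin{itemize}
\item For $d\ge 3$, Giacomin and Lacoin \cite{GL,GL2} showed that the critical point is the annealed one and that the free energy vanishes quadratically.
\item For $d=2$, Lacoin \cite{L} showed that the critical point is again the annealed one, but that the free energy vanishes faster than any power.
\end{itemize}

The proof in \cite{L} is long, and treats the two bounds on the free energy by different methods. The lower bound places the substrate near the maximum of a massive field. It relies on a finite volume criterion, a decomposition of the field into scales, barrier estimates, and a truncated second moment computation for the number of contacts. The upper bound combines a change of measure with a coarse graining of an annealed model.

\medskip

In this paper we deduce both bounds from one property of the two dimensional field: \emph{a contact is accompanied by a large cluster of contacts with a probability which is not too small}. The property follows from monotonicity and a Gaussian shift. Since it holds whatever the potentials around the cluster are, we can insert the disorder one block at a time, and each bound reduces to a computation in a single block.

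\section{Model and results}

Set $\gL_N:=\{0,\dots,N\}^2$, $\inL:=\{1,\dots,N-1\}^2$ and $\tilde\gL_N:=\{1,\dots,N\}^2$. Under the free field measure $\bP_N$, the function $\phi$ vanishes outside $\inL$, and $(\phi_x)_{x\in\inL}$ has density proportional to
$$\exp\Big(-\frac12\sum_{\{x,y\}}(\phi_x-\phi_y)^2\Big),$$
where the sum runs over unoriented nearest neighbor edges.

The disorder $\go=(\go_x)_{x\in\bbZ^2}$, of law $\bbP$, is a family of IID centered variables which are not constant. As in \cite{L}, we assume that for some $\gb_0,\bar\gb\in(0,\infty]$
\begin{equation}
\gl(\gb):=\log\bbE[e^{\gb\go_x}]<\infty \quad\text{for all real } \gb\in(-\gb_0,2\bar\gb].
\end{equation}
We call $x$ a \emph{contact} if $\delta_x:=\ind_{[-1,1]}(\phi_x)$ equals one. Given $\gb\in[0,\bar\gb]$, $h\in\bbR$ and a finite set $S\subset\bbZ^2$, we write
\begin{equation}
L_S:=\sum_{x\in S}\delta_x,\qquad V_S:=\sum_{x\in S}(\gb\go_x-\gl(\gb)+h)\delta_x .
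\end{equation}
The partition function of the model is $Z^{\gb,\go}_{N,h}:=\bE_N[\exp(V_{\tilde\gL_N})]$.

\subsection{The free energy}

By \cite[Theorem 2.1]{CM}, the limit
\begin{equation}\label{freen}
\tf(\gb,h):=\lim_{N\to\infty}\frac1{N^2}\bbE\big[\log Z^{\gb,\go}_{N,h}\big]
\end{equation}
exists. It is clearly nondecreasing in $h$. It is also nonnegative (we recover this in Remark \ref{nonneg}), and the critical point is
$$h_c(\gb):=\inf\{h\ :\ \tf(\gb,h)>0\}.$$
For $h\le0$ we have $\bbE[Z^{\gb,\go}_{N,h}]=\bE_N[\exp(hL_{\tilde\gL_N})]\le1$. Jensen's inequality thus gives $h_c(\gb)\ge0$.

\subsection{The main result}

The statement that we reprove is the following.

\begin{teorema}[Lacoin \cite{L}]\label{thA}
For every $\gb\in(0,\bar\gb]$ we have $h_c(\gb)=0$, and for all sufficiently small $h>0$
$$\exp(-h^{-20})\le\tf(\gb,h)\le\exp(-|\log h|^{3/2}).$$
In particular $\log\tf(\gb,h)/\log h\to\infty$ as $h\to0+$.
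\end{teorema}

We obtain it in a stronger form.

\begin{theorem}\label{main}
There is an absolute constant $\kappa>0$ with the following property. For every $\gb\in(0,\bar\gb]$ there exists $h_0(\gb)>0$ such that for all $h\in(0,h_0(\gb))$
\begin{equation}\label{bounds}
\exp\left(-h^{-1}|\log h|^4\right)\le\tf(\gb,h)\le\exp\left(-h^{-\kappa}\right).
\end{equation}
The lower bound also holds for $\gb=0$. Consequently $h_c(\gb)=0$ for every $\gb\in[0,\bar\gb]$.
\end{theorem}

\begin{rem}
The range of $\gb$ is written as $[0,\bar\gb]$ in \cite{L}, but the upper bound requires $\gb>0$, since $\tf(0,h)$ is of order $h|\log h|^{-1/2}$. The lower bound in \eqref{bounds} has the form $\exp(-h^{-1+o(1)})$, which is suggested in \cite{L} as a possible true behavior. Theorem \ref{main} shows that $\log|\log\tf(\gb,h)|$ is of order $|\log h|$. It does not identify the exponent.
\end{rem}

\subsection{Relation to earlier arguments}

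Several ideas used below are not new. The penalization of blocks in which the disorder has a large sum (Section \ref{upper}) is that of \cite{L}, and belongs to the change of measure method of \cite{DGLT}. The addition of a small mass (Section \ref{lower}) is used in \cite{CM,GL,L}. Controlling the height near a pinned site through a field conditioned to be positive (Lemma \ref{anchor}) is an idea that we take from the work of Caputo and Velenik \cite{CV} on wetting. An FKG comparison between the disordered model and a hard wall also appears in \cite{L}, for another purpose. Lemma \ref{force} is a form of the classical balance between a confining force and the repulsion of a wall. Finally, our lower bound is close in spirit to the rare stretch strategy \cite{BG} and to the treatment of one dimensional models with loop exponent one \cite{AZ,BGL}.

What we add is the uniform estimate of Proposition \ref{cluster} and its use block by block. No result of \cite{L} is used. Apart from the existence of the limit \eqref{freen}, we quote only Holley's inequality and textbook facts on the simple random walk.

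\subsection{Organization of the paper}

Section \ref{toolbox} collects these tools. The cluster estimate is stated and proved in Section \ref{clusters}. The upper and lower bounds in \eqref{bounds} are then proved in Sections \ref{upper} and \ref{lower}, which can be read in either order.

\section{A toolbox}\label{toolbox}

\subsection{Notation}

The letters $c,C,C_0,C_1$ denote positive absolute constants, and $c$ and $C$ may change from line to line. We write $|x|$ for the $\ell_\infty$ norm of $x\in\bbZ^2$, $|S|$ for the cardinality of a set $S$, and $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$. The expectation of $X$ under a measure $\nu$ is denoted by $\nu(X)$.

\subsection{Weighted fields and monotonicity}

Consider a finite set $D\subset\bbZ^2$, a boundary condition $\hat\phi$, and a family $w=(w_x)_{x\in D}$ of \emph{weights}. By this we mean bounded measurable functions $\bbR\to[0,\infty)$ which are not almost everywhere zero. We let $\nu_D^{\hat\phi,w}$ be the probability measure under which $\phi=\hat\phi$ outside $D$ and $(\phi_x)_{x\in D}$ has density proportional to
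\begin{equation}\label{weighted}
\exp\Big(-\frac12\sum_{\{x,y\}\cap D\neq\emptyset}(\phi_x-\phi_y)^2\Big)\prod_{x\in D}w_x(\phi_x).
\end{equation}
These measures have the Markov property: if $D'\subset D$, the conditional law given the field outside $D'$ is $\nu_{D'}^{\phi,w}$. With integrable weights, \eqref{weighted} also makes sense when $D$ is a whole discrete torus, in which case there is no boundary condition.

We use Holley's inequality in its version for continuous variables \cite{Preston,KR}. It states that if two probability densities $p,p'$ on $\bbR^D$ satisfy
\begin{equation}\label{holley}
p(\phi\wedge\phi')\,p'(\phi\vee\phi')\ge p(\phi)\,p'(\phi')\quad\text{for all }\phi,\phi',
\end{equation}
then every increasing event is at least as likely under $p'$ as under $p$. We then say that $p'$ \emph{dominates} $p$.

\begin{lemma}\label{mono}
Assume that $\hat\phi\le\hat\phi'$, and that for all $x\in D$ and $s<t$
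\begin{equation}\label{ratio}
w_x(t)\,w'_x(s)\le w_x(s)\,w'_x(t).
\end{equation}
Then $\nu_D^{\hat\phi',w'}$ dominates $\nu_D^{\hat\phi,w}$.
\end{lemma}

\begin{proof}
We check \eqref{holley} for each factor of \eqref{weighted}. For a site this is \eqref{ratio}. For an edge it is the inequality $(s\wedge s'-t\wedge t')^2+(s\vee s'-t\vee t')^2\le(s-t)^2+(s'-t')^2$.
\end{proof}

Multiplying some of the weights by $\ind_{(u,\infty)}$ produces a family $w'$ which satisfies \eqref{ratio}. Doing so one site at a time, we obtain for any measure $\nu$ of the form \eqref{weighted} and any $u\in\bbR$ the FKG bound
\begin{equation}\label{fkg}
\nu(\phi>u\text{ on }D)\ge\prod_{x\in D}\nu(\phi_x>u).
\end{equation}

\subsection{Gaussian estimates}

For $\gep\ge0$ set $g_\gep(s):=e^{-\gep s^2/2}$. When all the weights equal $g_\gep$, the measure \eqref{weighted} is the free field with squared mass $\gep$, which we denote by $\bP_D^{\gep,\hat\phi}$. Its mean $H$ solves $\Delta H=\gep H$ in $D$ and equals $\hat\phi$ outside. Its covariance is
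$$G^\gep_D(x,y)=\int_0^\infty e^{-\gep t}P_x[X_t=y,\ X_s\in D\text{ for all }s\le t]\,\dd t,$$
where $X$ is the random walk with generator $\Delta$.

Let $a$ be the potential kernel of this walk (see \cite[Chapter 4]{LL} or \cite[Chapter III]{Spitzer}). It is nonnegative, vanishes at the origin, is harmonic elsewhere, and satisfies
\begin{equation}\label{kernel}
a(x)=\frac1{2\pi}\log(1+|x|)+O(1).
\end{equation}
The walk started at $y$ spends on average a time $2a(y-x)$ at $y$ before hitting $x$. Moreover $P_y[X_t=y]\le C/(1+t)$. These two facts give respectively
\begin{align}
G^\gep_D(y,y)&\le2a(y-x) &&\text{for all }x\notin D\text{ and }\gep\ge0,\label{varone}\\
G^\gep_D(y,y)&\le C|\log\gep| &&\text{for all }\gep\in(0,1/2].\label{vartwo}
\end{align}

The last tool bounds the cost of translating the field. For $f$ vanishing outside $D$ set
$$\cD_\gep(f):=\sum_{\{x,y\}}(f(x)-f(y))^2+\gep\sum_x f(x)^2.$$
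Under $\bP_D^{\gep,\hat\phi}$, the law of $\phi+f$ has a density with respect to that of $\phi$, and the second moment of this density is $e^{\cD_\gep(f)}$. By the Cauchy--Schwarz inequality, for every event $\cA$,
\begin{equation}\label{shift}
\bP_D^{\gep,\hat\phi}(\phi\in\cA)\ge e^{-\cD_\gep(f)}\,\bP_D^{\gep,\hat\phi}(\phi+f\in\cA)^2 .
\end{equation}

\section{From one contact to a cluster of contacts}\label{clusters}

\subsection{The cluster estimate}

Fix integers $r\ge1$ and $R\ge2r$. A \emph{block} is a set $B=\{y:|y-z|\le R\}$ with $z\in\bbZ^2$, and its \emph{core} is $B':=\{y:|y-z|\le r\}$. We say that $B$ contains a \emph{cluster} if the following event occurs:
\begin{equation}
\cC_B:=\{L_{B'}\ge n\},\qquad\text{where}\quad n:=\frac{|B'|}{\log R}.
\end{equation}

We call a measure $\nu=\nu^{0,w}_{\inL}$ \emph{admissible} if each $w_x$ is nonincreasing on $(1,\infty)$ and nondecreasing on $(-\infty,-1)$. Nothing is required on $[-1,1]$. Thus pinning potentials of any sign and size are allowed, as are a mass and the hard wall $\ind_{(1,\infty)}$.

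\begin{proposition}\label{cluster}
There are absolute constants $C_0$ and $R_0$ such that the following holds for $R\ge R_0$ and $1\le r\le R/2$. Let $B\subset\inL$ be a block, let $\gep\ge0$, and let $\nu$ be an admissible measure whose weights at the sites of $B$ all equal $g_\gep$. Then for every $x\in B$
\begin{equation}\label{theta}
\nu(\cC_B)\ge\theta\,\nu(|\phi_x|\le2),\qquad\text{where}\quad\theta:=\exp\left(-\frac{C_0(\log R)^2}{\log(R/r)}\right).
\end{equation}
\end{proposition}

The proof has two steps. First, the field grows at most logarithmically around a point where it is close to the substrate.

\begin{lemma}\label{anchor}
There is an absolute constant $C_1$ such that for every $N$, every admissible $\nu$ and every $x\in\inL$ with $\nu(|\phi_x|\le2)>0$,
$$\nu\Big(\forall y,\ |\phi_y|\le C_1\log(2+|y-x|)\ \Big|\ |\phi_x|\le2\Big)\ge\frac12 .$$
\end{lemma}

Second, a boundary condition of logarithmic height does not prevent the formation of a cluster.

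\begin{lemma}\label{inside}
Let $R$ be larger than an absolute constant, $1\le r\le R/2$ and $\gep\ge0$. If $|\hat\phi|\le K$ at all sites of $\bbZ^2\setminus B$ adjacent to the block $B$, then
$$\bP_B^{\gep,\hat\phi}(\cC_B)\ge(\log R)^{-2}\exp\left(-\frac{12K^2}{\log(R/r)}\right).$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{cluster}]
Set $K:=C_1\log(2R+3)$. By Lemma \ref{anchor}, with probability at least $\frac12\nu(|\phi_x|\le2)$ we have $|\phi|\le K$ at all sites of $\bbZ^2\setminus B$ adjacent to $B$. Given the field outside $B$, the law of the field inside is $\bP_B^{\gep,\phi}$. Lemma \ref{inside} therefore gives
$$\nu(\cC_B)\ge\frac1{2(\log R)^2}\exp\left(-\frac{12K^2}{\log(R/r)}\right)\nu(|\phi_x|\le2).$$
Since $(\log R)^2/\log(R/r)\ge\log R$, the prefactor can be absorbed in the choice of $C_0$.
\end{proof}

\subsection{Proof of Lemma \ref{anchor}}

Let $A\ge4$ be a constant, and set
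$$D:=\inL\setminus\{x\},\qquad f(y):=A\big(1+a(y-x)\big).$$
The function $f$ is harmonic in $D$, so it is the mean of the field under $\bP_D^{0,f}$. By \eqref{varone}, the variance of $\phi_y$ is at most $2f(y)/A$. The Gaussian tail bound and a union bound yield
\begin{equation}\label{union}
\bP_D^{0,f}\Big(\exists y\in D,\ |\phi_y-f(y)|>\frac{f(y)}2\Big)\le2\sum_{y\in\bbZ^2}\exp\left(-\frac{A^2(1+a(y))}{16}\right).
\end{equation}
By \eqref{kernel} the right-hand side tends to zero as $A\to\infty$. We fix $A$ so that it is at most $1/5$. Outside the event in \eqref{union} we have $1<\phi\le2f$ on $D$. Hence the measure $\nu':=\bP_D^{0,f}(\,\cdot\mid\phi>1\text{ on }D)$ satisfies
$$\nu'\big(\exists y\in D,\ \phi_y>2f(y)\big)\le\frac{1/5}{4/5}=\frac14 .$$

Now condition $\nu$ on $\phi_x=u$, with $|u|\le2$. The result is $\nu_D^{\hat\phi,w}$, where $\hat\phi=u\ind_{\{x\}}\le f$. The measure $\nu'$ has boundary condition $f$ and weights $w'_y=\ind_{(1,\infty)}$. Condition \eqref{ratio} holds: its left-hand side vanishes if $s\le1$, and for $s>1$ it says that $w_y$ is nonincreasing on $(1,\infty)$. Lemma \ref{mono} thus gives
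$$\nu\big(\exists y\in D,\ \phi_y>2f(y)\ \big|\ \phi_x=u\big)\le\frac14 .$$
The law of $-\phi$ under $\nu$ is also admissible, so the same bound holds for $-\phi$. Therefore $|\phi|\le2f$ everywhere with conditional probability at least $1/2$, and we conclude using \eqref{kernel}. \qed

\subsection{Proof of Lemma \ref{inside}}

Let $H$ be the mean of the field. The maximum principle gives $|H|\le K$ on $B$. We cancel this mean on the core with a logarithmic cutoff. Let $z$ be the center of $B$, and set $\psi(y):=1$ if $|y-z|\le r$, $\psi(y):=0$ if $|y-z|\ge R$, and
$$\psi(y):=\frac{\log(R/|y-z|)}{\log(R/r)}\quad\text{otherwise}.$$
There are $4(2j+1)$ edges joining $\{|y-z|=j\}$ to $\{|y-z|=j+1\}$. As $(2j+1)\log(1+1/j)\le3$, we have
$$\sum_{\{x,y\}}(\psi(x)-\psi(y))^2=\sum_{j=r}^{R-1}4(2j+1)\left(\frac{\log(1+1/j)}{\log(R/r)}\right)^2\le\frac{12}{\log(R/r)}.$$
Writing $\nabla f=f(x)-f(y)$ for an edge $\{x,y\}$, we have the identity
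$$\big(\nabla(\psi H)\big)^2=H(x)H(y)(\nabla\psi)^2+\nabla H\,\nabla(\psi^2H).$$
The sum of the last term over all edges is $-\sum\psi^2H\Delta H=-\gep\sum(\psi H)^2$. Hence
\begin{equation}\label{energy}
\cD_\gep(\psi H)=\sum_{\{x,y\}}H(x)H(y)(\nabla\psi)^2\le\frac{12K^2}{\log(R/r)}.
\end{equation}

At each site of $B'$, the field $\phi-\psi H$ is a centered Gaussian, with variance at most $C\log R$ by \eqref{kernel} and \eqref{varone}. It lies in $[-1,1]$ with probability at least $c(\log R)^{-1/2}$, which exceeds $2/\log R$ for large $R$. The proportion of sites of $B'$ at which this happens takes values in $[0,1]$ and has mean at least $2/\log R$. It is therefore at least $1/\log R$ with probability at least $1/\log R$. In other words
$$\bP_B^{\gep,\hat\phi}(\phi-\psi H\in\cC_B)\ge\frac1{\log R},$$
and the lemma follows from \eqref{shift} and \eqref{energy}. \qed

\subsection{Partition into blocks}

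From now on $R\ge R_0$, and $N\to\infty$ along the integers for which $2R+1$ divides $N-1$. Then $\inL$ is a disjoint union of blocks $B_1,\dots,B_k$, and $k/N^2\to1/|B|$, where $|B|=(2R+1)^2$. The sites of $\tilde\gL_N\setminus\inL$ contribute only $(2N-1)(h-\gl(\gb))$ to $\bbE[\log Z^{\gb,\go}_{N,h}]$, so that
\begin{equation}\label{blocks}
\tf(\gb,h)=\lim_{N\to\infty}\frac1{N^2}\bbE\log\bE_N\big[e^{V_{B_1}+\dots+V_{B_k}}\big].
\end{equation}

\section{The upper bound on the free energy}\label{upper}

We switch on the potential in one block after another. In the annealed computation a contact earns about $h$, while a cluster makes the disorder in the core atypical and can be penalized by a constant. By Proposition \ref{cluster}, the penalty prevails as soon as $h|B|$ is small compared to $\theta$.

\subsection{Adding one block}

Fix $\gb\in(0,\bar\gb]$. We have $\gl'(\gb)>0$, and $v:=\max_{[0,\gb]}\gl''$ is positive and finite. Set
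$$J:=\frac{\gl'(\gb)^2n^2}{8v|B'|}=\frac{\gl'(\gb)^2\,|B'|}{8v(\log R)^2}.$$

\begin{proposition}\label{upblock}
Assume that $J\ge1$ and $0<8h|B|\le\theta$. Let $\nu$ be a deterministic admissible measure whose weights at the sites of the block $B\subset\inL$ all equal $1$. Then
$$\bbE\log\nu(e^{V_B})\le e^{-J}.$$
\end{proposition}

\begin{proof}[Proof of the upper bound in \eqref{bounds}]
Choose
$$\kappa:=\frac1{4C_0+5},\qquad r:=\lceil h^{-\kappa}\rceil,\qquad R:=r^2.$$
Then $\theta=r^{-4C_0}$ and $|B|\le9r^4$. For small $h$ we thus have $8h|B|\le\theta$ and $J\ge r$.

Set $Z_i:=\bE_N[\exp(V_{B_1}+\dots+V_{B_i})]$, with $Z_0=1$. We have $Z_i/Z_{i-1}=\nu(e^{V_{B_i}})$, where $\nu$ has density proportional to $\exp(V_{B_1}+\dots+V_{B_{i-1}})$ with respect to $\bP_N$. This measure is admissible, has weights $1$ on $B_i$, and does not depend on the disorder in $B_i$. Applying Proposition \ref{upblock} conditionally on the disorder outside $B_i$ and summing over $i$, we get $\bbE\log Z_k\le ke^{-J}$. By \eqref{blocks},
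\[\tf(\gb,h)\le e^{-J}\le e^{-r}\le\exp(-h^{-\kappa}).\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{upblock}}

Consider the event
$$\cE:=\Big\{\sum_{x\in B'}\go_x\ge\frac{\gl'(\gb)n}2\Big\}.$$
We have $\gl(t)\le vt^2/2$ on $[0,\gb]$, and $\gl'(\gb)\le v\gb$. The exponential Markov inequality with $t=\gl'(\gb)n/(2v|B'|)\le\gb$ gives $\bbP(\cE)\le e^{-J}$. By Jensen's inequality,
$$\bbE\log\nu(e^{V_B})\le\bbP(\cE)+\log\bbE\big[e^{-\ind_\cE}\nu(e^{V_B})\big].$$
It remains to show that the last expectation is at most one.

For fixed $\phi$, let $\bbP^\phi$ be the probability with density $e^{V_B-hL_B}$ with respect to $\bbP$. Under $\bbP^\phi$ the variables $(\go_x)_{x\in B}$ are independent, with mean $\gl'(\gb)\delta_x$ and variance at most $v$. If $\phi\in\cC_B$, their sum over $B'$ has mean at least $\gl'(\gb)n$, and Chebyshev's inequality gives
$$1-\bbP^\phi(\cE)\le\frac{4v|B'|}{\gl'(\gb)^2n^2}=\frac1{2J}\le\frac12 .$$
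Hence $\bbE^\phi[e^{-\ind_\cE}]\le1-\frac14\ind_{\cC_B}(\phi)$ for every $\phi$. Since $h|B|\le1$, we also have $1\le e^{hL_B}\le1+2hL_B$. Therefore
$$\bbE\big[e^{-\ind_\cE}\nu(e^{V_B})\big]=\nu\Big(e^{hL_B}\,\bbE^\phi[e^{-\ind_\cE}]\Big)\le1+2h\,\nu(L_B)-\frac14\nu(\cC_B).$$
Proposition \ref{cluster} gives $\nu(L_B)\le|B|\,\nu(\cC_B)/\theta$. As $8h|B|\le\theta$, the right-hand side is at most one. \qed

\section{The lower bound on the free energy}\label{lower}

We start from a field with a small squared mass $\gep$, which is kept above the substrate by a hard wall and so does not see the disorder. This costs at most $C\gep|\log\gep|^2$ per site. We then remove the wall in one block after another. The mass presses the field against the wall, so that each site is near the substrate with probability at least of order $\gep$. By Proposition \ref{cluster}, removing the wall in a block allows a cluster with relative weight at least of order $\theta\gep$, and the cluster earns on average a factor $e^{hn}$. Both the cost and the gain carry the factor $\gep$, and the gain is larger when $hn$ is much larger than $|\log\theta|$.

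\subsection{Decomposition of the proof}

Fix $\gb\in[0,\bar\gb]$ and $h\in(0,1]$. Set $\chi:=\gl(2\gb)-2\gl(\gb)\in[0,\infty)$ and
\begin{equation}\label{defeps}
\gep:=\exp\big(-(\chi+2)|B|\big).
\end{equation}
For a set $S$, let $\cW_S:=\{\phi>1\text{ on }S\}$. For $0\le i\le k$ define
$$W_i:=\bE_N\Big[\prod_{x\in\inL}g_\gep(\phi_x)\ \prod_{j\le i}e^{V_{B_j}}\ \prod_{j>i}\ind_{\cW_{B_j}}\Big].$$
Note that $W_0$ is deterministic. The next two results estimate the cost of the wall and the gain from removing it.

\begin{proposition}\label{cost}
For any $\gep\in(0,1/2]$ we have $\liminf_{N\to\infty}N^{-2}\log W_0\ge-C\gep|\log\gep|^2$.
\end{proposition}

\begin{proposition}\label{gain}
With $\gep$ as in \eqref{defeps}, we have $\bbE\log(W_i/W_{i-1})\ge\theta\gep e^{hn}/4$ for $1\le i\le k$.
\end{proposition}

\begin{proof}[Proof of the lower bound in \eqref{bounds}]
Since $g_\gep\le1$, the partition function in \eqref{blocks} is at least $W_k$. The two propositions give
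\begin{equation}\label{balance}
\tf(\gb,h)\ge\gep\left(\frac{\theta e^{hn}}{4|B|}-C(\chi+2)^2|B|^2\right).
\end{equation}
Choose $r:=\lceil h^{-1/2}|\log h|^{7/4}\rceil$ and $R:=2r$. As $h\to0$,
$$hn\sim8|\log h|^{5/2},\qquad|\log\theta|=O(|\log h|^2),\qquad|B|\sim16h^{-1}|\log h|^{7/2}.$$
The bracket in \eqref{balance} thus tends to infinity, and for small $h$
\[\tf(\gb,h)\ge\gep\ge\exp\left(-h^{-1}|\log h|^4\right).\qedhere\]
\end{proof}

Since $\tf(\gb,\cdot)$ is nondecreasing and $h_c(\gb)\ge0$, it follows that $h_c(\gb)=0$. To complete the proof of Theorem \ref{main}, it remains to prove the two propositions.

\subsection{Proof of Proposition \ref{cost}}

Write $D=\inL$. We have
$$W_0=\bE_N\Big[\prod_{x\in D}g_\gep(\phi_x)\Big]\ \bP_D^{\gep,0}(\cW_D).$$
Differentiating in the mass and using \eqref{vartwo}, we get
$$\log\bE_N\Big[\prod_{x\in D}g_\gep(\phi_x)\Big]=-\frac12\int_0^\gep\sum_{x\in D}G_D^t(x,x)\,\dd t\ge-CN^2\gep|\log\gep| .$$
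By \eqref{vartwo} and the Gaussian tail bound, there is a positive $u\le C|\log\gep|$ such that $\bP_D^{\gep,0}(\phi_x+u>1)\ge1-\gep$ for all $x\in D$. We apply \eqref{shift} with $f=u\ind_D$, for which $\cD_\gep(f)\le u^2(4N+\gep N^2)$, and then \eqref{fkg}. This gives
$$\bP_D^{\gep,0}(\cW_D)\ge e^{-u^2(4N+\gep N^2)}(1-\gep)^{2N^2},$$
and the proposition follows. \qed

\begin{rem}\label{nonneg}
For any $h\in\bbR$, the partition function in \eqref{blocks} is at least $W_0$. Letting $\gep\to0$ in Proposition \ref{cost} shows that $\tf(\gb,h)\ge0$.
\end{rem}

\subsection{The mass presses the field against the wall}

\begin{lemma}\label{force}
Let $N\ge3$ and $\gep>0$. Let $\mu=\nu_{\inL}^{0,w}$ be such that every $w_y$ coincides with $g_\gep$ on $(1,\infty)$. Then $\mu(\phi_x\le2)\ge1-e^{-\gep}$ for every $x\in\inL$.
\end{lemma}

\begin{proof}
Let $\pi$ be the measure \eqref{weighted} on the torus $(\bbZ/N\bbZ)^2$, with all weights equal to $w':=g_\gep\ind_{(1,\infty)}$. Adding $1$ to the field leaves the gradients unchanged, and $g_\gep(s+1)\le e^{-\gep}g_\gep(s)$ for $s>1$. This change of variables shows that
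$$\pi(\phi>2\text{ everywhere})\le e^{-\gep N^2}.$$
By \eqref{fkg} and translation invariance, the left-hand side is at least $\pi(\phi_x>2)^{N^2}$. Hence $\pi(\phi_x>2)\le e^{-\gep}$.

View $\inL$ as a subset of the torus. Given the field outside $\inL$, the measure $\pi$ becomes $\nu_{\inL}^{\hat\phi,w'}$ for a positive boundary condition $\hat\phi$. Condition \eqref{ratio} holds, since its left-hand side vanishes for $s\le1$ and the two sides are equal for $s>1$. By Lemma \ref{mono} this conditional law dominates $\mu$, and thus $\mu(\phi_x>2)\le\pi(\phi_x>2)\le e^{-\gep}$.
\end{proof}

\subsection{Proof of Proposition \ref{gain}}

Write $B=B_i$, and fix the disorder outside $B$. In this proof $\bbE$ averages only over the disorder in $B$. Let $\nu$ be the probability whose density with respect to $\bP_N$ is proportional to
$$\prod_{x\in\inL}g_\gep(\phi_x)\ \prod_{j<i}e^{V_{B_j}}\ \prod_{j>i}\ind_{\cW_{B_j}} .$$
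It is admissible, has weights $g_\gep$ on $B$, and does not depend on the disorder in $B$. The events $\cW_B$ and $\cC_B$ are disjoint, and $V_B=0$ on $\cW_B$. Hence
\begin{equation}\label{step}
\frac{W_i}{W_{i-1}}=\frac{\nu(e^{V_B})}{\nu(\cW_B)}\ge1+\frac{\nu(\cC_B)}{\nu(\cW_B)}\,X,\qquad\text{where}\quad X:=\nu\big(e^{V_B}\ \big|\ \cC_B\big).
\end{equation}

Pick $x\in B$. We apply Proposition \ref{cluster} to $\nu$, and then Lemma \ref{force} to $\mu=\nu(\,\cdot\mid\cW_B)$, all of whose weights equal $g_\gep$ on $(1,\infty)$. Since $\phi_x>1$ on $\cW_B$, we obtain
$$\frac{\nu(\cC_B)}{\nu(\cW_B)}\ge\theta\,\frac{\nu(|\phi_x|\le2)}{\nu(\cW_B)}\ge\theta\,\nu\big(\phi_x\le2\ \big|\ \cW_B\big)\ge\frac{\theta\gep}2=:t .$$

It remains to bound two moments of $X$. We have
$$\bbE[X]=\nu\big(e^{hL_B}\ \big|\ \cC_B\big)\ge e^{hn},$$
and by Jensen's inequality and the choice \eqref{defeps},
$$\bbE[X^2]\le\nu\big(\bbE[e^{2V_B}]\ \big|\ \cC_B\big)=\nu\big(e^{(\chi+2h)L_B}\ \big|\ \cC_B\big)\le\frac1\gep .$$
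Using \eqref{step}, the inequality $\log(1+s)\ge s-s^2/2$ for $s\ge0$, and $t\le\gep/2$, we conclude that
$$\bbE\log\frac{W_i}{W_{i-1}}\ge\bbE\log(1+tX)\ge te^{hn}-\frac{t^2}{2\gep}\ge\frac t2\,e^{hn}=\frac{\theta\gep e^{hn}}4 .$$
Averaging over the disorder outside $B$ ends the proof. \qed

\begin{thebibliography}{99}

\bibitem{AZ} K.~S.~Alexander and N.~Zygouras, \emph{Equality of critical points for polymer depinning transitions with loop exponent one}, Ann. Appl. Probab. {\bf 20} (2010), 356--366.

\bibitem{BGL} Q.~Berger, G.~Giacomin and H.~Lacoin, \emph{Disorder and critical phenomena: the $\alpha=0$ copolymer model}, arXiv:1712.02261.

\bibitem{BG} T.~Bodineau and G.~Giacomin, \emph{On the localization transition of random copolymers near selective interfaces}, J. Stat. Phys. {\bf 117} (2004), 801--818.

\bibitem{CV} P.~Caputo and Y.~Velenik, \emph{A note on wetting transition for gradient fields}, Stoch. Proc. Appl. {\bf 87} (2000), 107--113.

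\bibitem{CM} L.~Coquille and P.~Mi{\l}o\'s, \emph{A note on the discrete Gaussian free field with disordered pinning on $\bbZ^d$, $d\ge2$}, Stoch. Proc. Appl. {\bf 123} (2013), 3542--3559.

\bibitem{DGLT} B.~Derrida, G.~Giacomin, H.~Lacoin and F.~L.~Toninelli, \emph{Fractional moment bounds and disorder relevance for pinning models}, Commun. Math. Phys. {\bf 287} (2009), 867--887.

\bibitem{G} G.~Giacomin, \emph{Disorder and critical phenomena through basic probability models}, Lecture Notes in Mathematics {\bf 2025}, Springer, 2011.

\bibitem{GL} G.~Giacomin and H.~Lacoin, \emph{Pinning and disorder relevance for the lattice Gaussian free field}, J. Eur. Math. Soc. {\bf 20} (2018), 199--257.

\bibitem{GL2} G.~Giacomin and H.~Lacoin, \emph{The disordered lattice free field pinning model approaching criticality}, arXiv:1912.10538.

\bibitem{Harris} A.~B.~Harris, \emph{Effect of random defects on the critical behaviour of Ising models}, J. Phys. C {\bf 7} (1974), 1671--1692.

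\bibitem{KR} S.~Karlin and Y.~Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. {\bf 10} (1980), 467--498.

\bibitem{L} H.~Lacoin, \emph{Pinning and disorder relevance for the lattice Gaussian Free Field II: the two dimensional case}, arXiv:1512.05240.

\bibitem{LL} G.~F.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge Studies in Advanced Mathematics {\bf 123}, Cambridge University Press, 2010.

\bibitem{Preston} C.~J.~Preston, \emph{A generalization of the FKG inequalities}, Commun. Math. Phys. {\bf 36} (1974), 233--241.

\bibitem{Spitzer} F.~Spitzer, \emph{Principles of Random Walk}, second edition, Graduate Texts in Mathematics {\bf 34}, Springer, 1976.

\end{thebibliography}

\end{document}
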